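\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\La}{\operatorname{La}}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title{Beyond the second-order term for $r$-fork-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an $r$-fork-free family of subsets of $[n]$, every member has fewer
than $r$ proper supersets in the family. We show that the largest such
family has size
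\[
 \binom n{\lfloor n/2\rfloor}
 \left(1+\frac{2(r-1)}n+O\Bigl(\frac r{n\log n}\Bigr)\right),
\]
uniformly for $2\le r\le n/2+1$. Zhan, Lu and Zhao obtained the error
term $o(1/n)$ for fixed $r$. For $r=2$, our construction gives the factor
$1+2/n-(8+o(1))/(n\log n)$. Among families in which no member contains
$(1/2-\delta)n$ others, we prove that the order $1/(n\log n)$ is optimal
for every fixed $r$, and that the constant $8$ is optimal for $r=2$.
The construction uses a random sequence of overlapping blocks, the
largest of which have almost linear size.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and $M_n=\binom n{\lfloor n/2\rfloor}$, and
let $\binom{[n]}j$ be the family of $j$-subsets of $[n]$. All logarithms
are natural. By Sperner's theorem~\cite{Sperner}, a largest antichain in
$2^{[n]}$ has $M_n$ members. For an integer $r\ge2$, a family
$\cF\subseteq2^{[n]}$ is \emph{$r$-fork-free} if each of its members has
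at most $r-1$ proper supersets in $\cF$. The largest size of such a
family is denoted by $\La(n,V_r)$.

The study of this function began with the case $r=2$, treated by Katona
and Tarj\'an~\cite{KT}. Their bounds were later extended to every $r$.

\begin{theorem}[Thanh~\cite{Thanh}; De Bonis and Katona~\cite{DK}]
If $r\ge2$ is fixed, then
\[
 M_n\left(1+\frac{r-1}n+O_r(n^{-2})\right)\le\La(n,V_r)
 \le M_n\left(1+\frac{2(r-1)}n+O_r(n^{-2})\right).
\]
\end{theorem}

The lower bound adds to a full middle level the sets of the next level
with a prescribed modular sum, as in the codes of Graham and
Sloane~\cite{GS}. The factor two between the second-order terms was
removed only recently.

\begin{theorem}[Zhan, Lu and Zhao~\cite{ZLZ}]\label{thm:ZLZ}
If $r\ge2$ is fixed, then
\[
 \La(n,V_r)=M_n\left(1+\frac{2(r-1)}n+o(n^{-1})\right).
\]
\end{theorem}

Their construction is the starting point of ours. They take a list of
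disjoint blocks of growing sizes, and the first block that a set nearly
contains decides whether the set is used. The list is independent of $n$,
and no rate of convergence is given. Disjointness is a serious
restriction here, since disjoint blocks much larger than $\log n$ are
nearly contained in almost no set of a middle level.

We keep the idea of an ordered list of growing blocks. However, our blocks
are random and overlap, like the terms of Talagrand's random monotone
function~\cite{Talagrand}, and each set uses the first $r-1$ blocks from
which it misses at most one element. Define
\[
 \gamma_r=\frac{2^{r+1}\,\Gamma(r/2)^2}{(r-2)!},
\]
so that $\gamma_2=8$ and $\gamma_3=4\pi$. Our first result sharpens the
error term in Theorem~\ref{thm:ZLZ}. It also lets $r$ grow up to about
$n/2$, where two full middle levels become $r$-fork-free.

\begin{theorem}\label{thm:main}
For $2\le r\le n/2+1$,
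\[
 \La(n,V_r)=M_n\left(1+\frac{2(r-1)}n
                 +O\Bigl(\frac r{n\log n}\Bigr)\right).
\]
For $r\le n^{1/12}$, the error term is $O(\sqrt r/(n\log n))$. Both
implicit constants are absolute. If $r$ is fixed and $n\to\infty$, then
\[
 M_n\left(1+\frac{2(r-1)}n-\frac{\gamma_r+o(1)}{n\log n}\right)
 \le\La(n,V_r)\le M_n\left(1+\frac{2(r-1)}n\right).
\]
\end{theorem}

Our second result shows that the logarithmic loss is unavoidable in a wide
class of families. Let $\La(n,V_r,\Lambda_s)$ be the largest size of an
$r$-fork-free family in $2^{[n]}$ in which every member has fewer than $s$
proper subsets in the family. Katona and Tarj\'an~\cite{KT} showed that
$\La(n,V_2,\Lambda_2)=2M_{n-1}$, and containments in such families were
studied in~\cite{GMNPV}. For a family on two middle levels, the extra
condition is automatic once $s>n/2+1$.

\begin{theorem}\label{thm:sharp}
Fix $r\ge2$ and $0<\delta<1/2$. If $s=s(n)\to\infty$ and
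$s\le(1/2-\delta)n$, then
\[
 \frac{8-o(1)}{n\log s}
 \le1+\frac{2(r-1)}n-\frac{\La(n,V_r,\Lambda_s)}{M_n}
 \le\frac{\gamma_r+o(1)}{n\log s}.
\]
In particular,
\[
 \La(n,V_2,\Lambda_s)
 =M_n\left(1+\frac2n-\frac{8+o(1)}{n\log s}\right).
\]
\end{theorem}

We do not determine the third-order term of $\La(n,V_r)$ itself, and there
is a specific obstacle. Suppose that a Steiner system $S(h-1,h,2h)$
exists, that is, a family of $h$-subsets of $[2h]$ covering every
$(h-1)$-set exactly once. Put $n=2h-1$. Exactly $M_n/(h+1)$ of its members
avoid the point $2h$. Together with $\binom{[n]}{h-1}$, they form a
$2$-fork-free family of size $M_n(1+2/(n+3))$. Hence a loss of order
$1/(n\log n)$ in $\La(n,V_2)/M_n$ would exclude these Steiner systems for
all large $h$. To our knowledge, that is an open problem.

In Section~\ref{sec:construction} we describe the families, and in
Section~\ref{sec:counting} we estimate their expected size. The block
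sizes are chosen in Section~\ref{sec:growth}, where
Theorem~\ref{thm:main} is proved. Section~\ref{sec:sharp} contains the
proof of Theorem~\ref{thm:sharp}.

\section{Construction}\label{sec:construction}

From now on, put
\[
 k=r-1,\qquad h=\lfloor n/2\rfloor+1,\qquad N=n-h+1=\lceil n/2\rceil.
\]
We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$.

Let $\bX=(X_1,\ldots,X_\ell)$ be a sequence of subsets of $[n]$, called
\emph{blocks}. They may overlap, and repeated entries count as different
blocks. A block $X_j$ is \emph{near} a set $S$ if $|X_j\setminus S|\le1$.
The set $S$ \emph{selects} $X_j$ if $X_j$ is near $S$ and fewer than $k$
of $X_1,\ldots,X_{j-1}$ are near $S$. Thus a set selects at most $k$
blocks. Let $\cU$ consist of the sets that contain a block which they
select, and define
\[
 \mathcal A=\binom{[n]}{h-1}\setminus\cU,\qquad
 \mathcal B=\binom{[n]}h\cap\cU,\qquad
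 \cF(\bX)=\mathcal A\cup\mathcal B.
\]

\begin{lemma}\label{lem:free}
The family $\cF(\bX)$ is $r$-fork-free. If all blocks have fewer than $s$
elements, then every member has fewer than $s$ proper subsets in
$\cF(\bX)$.
\end{lemma}

\begin{proof}
Suppose that $B\in\mathcal B$ selects $X_j\subseteq B$, and that
$A=B-x\in\mathcal A$. The block $X_j$ is near $A$, and every block near
$A$ is near $B$. Hence $A$ also selects $X_j$. Since $A\notin\cU$, it
follows that $X_j\setminus A=\{x\}$.

For a given $A$, the element $x$ is therefore determined by one of the at
most $k$ blocks that $A$ selects. For a given $B$, it lies in $X_j$. These
two facts give the two assertions.
\end{proof}

We choose $\bX$ at random. Let $\tau>0$ and let
$m:[0,\tau]\to\{2,\ldots,h-1\}$ be measurable. Independently for each
nonempty $X\subseteq[n]$ with $|X|<h$, let copies of $X$ arrive according
to a Poisson process on $\{t:m(t)=|X|\}$ of rate
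\[
 \frac1N\binom{h-1}{|X|-1}^{-1}.
\]
Almost surely there are finitely many arrivals, at distinct times. Let
$\bX$ list them in order of arrival.

\section{Counting the members}\label{sec:counting}

Fix an $(h-1)$-set $A$ and an element $x\notin A$, and put $B=A+x$. The
blocks $X$ near $B$ are of four types, which arrive independently. With
$m=m(t)$, their total rates at time $t$ are as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l}
 \text{type}&X\setminus A&\text{rate}\\ \hline
 1&\emptyset&\alpha(t)=\frac{h-m}{Nm}\\
 2&\{x\}&1/N\\
 3&\{y\}\text{ with }y\ne x&1-1/N\\
 4&\{x,y\}\text{ with }y\ne x&\beta(t)=\frac{(N-1)(m-1)}{N(h-m+1)}
\end{array}
\]
The blocks near $A$ are those of the first three types. Put
\[
 a(t)=\int_0^t\alpha,\qquad b(t)=\int_0^t\beta,\qquad
 \zeta=a(\tau)+b(\tau)+\frac\tau N.
\]
We also need the functions
\[
 Q(t)=e^{-t}\sum_{j=0}^{k-1}\frac{t^j}{j!},\qquad
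 g(t)=-Q'(t)=\frac{t^{k-1}e^{-t}}{(k-1)!}.
\]
Here $Q(t)$ is the probability that a Poisson variable of mean $t$ is
less than $k$. Since $g$ is a Poisson probability and $g'$ is a difference
of two such probabilities, we have $0\le g\le1$ and $|g'|\le1$. Moreover,
$g$ is a probability density on $[0,\infty)$ with mean and variance $k$.
In particular, $\int_0^\infty Q=k$.

\begin{lemma}\label{lem:average}
We have $\mathbb E|\cF(\bX)|\ge M_n(1+c/h)$, where
\begin{equation}\label{eq:c}
 c=\int_0^\tau Q(t)\,dt
   -N\int_0^\tau\alpha(t)b(t)\bigl(g(t)+\zeta\bigr)\,dt
   -(k+\tau+1)\zeta.
\end{equation}
\end{lemma}

\begin{proof}
Let $p_A=\mathbb P(A\in\cU)$ and $p_B=\mathbb P(B\in\cU)$. By symmetry and
the identity $\binom nh=M_nN/h$,
\begin{equation}\label{eq:expectation}
 \mathbb E|\cF(\bX)|
 =M_n\left(1+\frac{N(p_B-p_A)-(h-N)p_A}h\right).
\end{equation}
Here $h-N\in\{0,1\}$ and $p_A\le a(\tau)\le\zeta$.

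Suppose that there is no block of type 1 and exactly one block of type 2,
and that fewer than $k$ blocks of types 3 and 4 precede the latter. Then
$A\notin\cU$ and $B\in\cU$. As $Q$ is decreasing and $|Q'|\le1$, this gives
\begin{align*}
 N\,\mathbb P(A\notin\cU,\ B\in\cU)
 &\ge e^{-a(\tau)-\tau/N}\int_0^\tau Q(t+b(t))\,dt\\
 &\ge\int_0^\tau Q(t)\,dt-(k+\tau)\zeta.
\end{align*}

If instead $A\in\cU$ and $B\notin\cU$, then some block of type 1 is
preceded by fewer than $k$ blocks near $A$, but by at least $k$ blocks
near $B$. Bounding the probability by the expected number of such blocks,
we obtain
\begin{align*}
 \mathbb P(A\in\cU,\ B\notin\cU)
 &\le\int_0^\tau\alpha(t)\bigl(Q(t+a(t))-Q(t+a(t)+b(t))\bigr)\,dt\\
 &\le\int_0^\tau\alpha(t)b(t)\bigl(g(t)+\zeta\bigr)\,dt,
\end{align*}
where the last step uses $|g'|\le1$. The difference of the two
probabilities is $p_B-p_A$, so~\eqref{eq:expectation} gives the result.
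\end{proof}

\section{Growth of the blocks}\label{sec:growth}

Put $I=\int_0^\infty\sqrt{g(t)}\,dt$. Evaluating this gamma integral gives
$2I^2=\gamma_r$. Since $g\le1$, we have $I\ge1$, and the Cauchy--Schwarz
inequality yields
\begin{equation}\label{eq:I}
 I^2\le\int_0^\infty g(t)\bigl(k+(t-k)^2\bigr)\,dt
       \int_{-\infty}^\infty\frac{dt}{k+(t-k)^2}=2\pi\sqrt k.
\end{equation}
To make the second integral in~\eqref{eq:c} small, we let $\int_0^t m$
grow at an exponential rate roughly proportional to $\sqrt{g(t)}$.

\begin{proposition}\label{prop:lower}
Let $2\le s\le n$ and $\tau=4k+\log s$. If $s\ge\tau^{11}$, then
\[
 \La(n,V_r,\Lambda_s)\ge
 M_n\left(1+\frac{2k}n-\frac{\gamma_r}{n\log(s/\tau^{10})}
                   -O\Bigl(\frac1{n\tau^2}\Bigr)\right),
\]
with an absolute implicit constant.
\end{proposition}

\begin{proof}
Let $L=\log(s/\tau^{10})$, so that $1\le L\le\tau-1$. For
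$0\le t\le\tau$, define
\[
 \rho(t)=\frac{L\sqrt{g(t)}}I+\frac1\tau,\qquad
 W(t)=\tau^6\exp\left(\int_0^t\rho\right),\qquad
 m(t)=\lceil W'(t)\rceil.
\]
Then $1/\tau\le\rho\le\tau$ and
$\tau^6\le W\le\tau^6e^{L+1}=es\tau^{-4}$. Since $W'=\rho W$,
\[
 \tau^5\le m(t)\le3s\tau^{-3}.
\]
Thus $2\le m(t)\le h-1$ and $m(t)<s$, and Lemmas~\ref{lem:free}
and~\ref{lem:average} apply.

The rates satisfy $\alpha\le1/W'\le\tau^{-5}$ and
$\beta\le(1+O(\tau^{-3}))W'/N$. Integrating, we get
$b\le(1+O(\tau^{-3}))W/N$ and $\zeta=O(\tau^{-4})$. Therefore
\[
 N\int_0^\tau\alpha b\,(g+\zeta)
 \le\bigl(1+O(\tau^{-3})\bigr)\int_0^\tau\frac{g+\zeta}\rho
 \le\bigl(1+O(\tau^{-3})\bigr)\left(\frac{I^2}L+\tau^2\zeta\right).
\]
By~\eqref{eq:I}, the right side is $I^2/L+O(\tau^{-2})$. Next,
\[
 Q(t)\le2^{k-1}e^{-t}\sum_{j\ge0}\frac{(t/2)^j}{j!}=2^{k-1}e^{-t/2},
\]
so $\int_0^\tau Q\ge k-2^ke^{-\tau/2}\ge k-e^{-\tau/4}$. It follows that
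$c\ge k-I^2/L-O(\tau^{-2})$. We finish by using
$2/n-4/n^2\le1/h\le2/n$ and $k/n\le\tau^{-2}$.
\end{proof}

We also need an upper bound that is uniform in $r$. It follows by grouping
maximal chains according to their smallest member in the family. This is
the partition method of Griggs, Li and Lu~\cite{GLL}; see also~\cite{GL}.

\begin{lemma}\label{lem:upper}
For all $n,r\ge2$, we have $\La(n,V_r)\le M_n(1+k/h)$.
\end{lemma}

\begin{proof}
Let $\cF$ be $r$-fork-free and let $\mathcal C$ be a uniformly random
maximal chain in $2^{[n]}$. The weight
$w=\sum_{F\in\cF\cap\mathcal C}\binom n{|F|}$ has mean $|\cF|$. Condition
on a given $j$-set $F$ being the smallest member of $\cF\cap\mathcal C$.
The part of $\mathcal C$ above $F$ is still uniform, so the conditional
mean of $w$ is
\begin{equation}\label{eq:chain}
 \binom nj\Biggl(1+\sum_{G\in\cF,\ G\supsetneq F}\binom{|G|}j^{-1}\Biggr)
 \le\binom nj\left(1+\frac k{j+1}\right)
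 =\binom nj+\frac k{n+1}\binom{n+1}{j+1}.
\end{equation}
Both terms on the right attain their maximum at $j=h-1$, where their sum
is $M_n(1+k/h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:upper} gives all the upper bounds, and we may assume that
$n$ is large. If $r\le n^{1/12}$, apply Proposition~\ref{prop:lower} with
$s=n$. Here $\tau\ge\log n$ and $\tau^{11}\le n$, so
$\log(n/\tau^{10})\ge(\log n)/11$. By~\eqref{eq:I}, the error is
$O(\sqrt r/(n\log n))$. If $r$ is fixed, then
$\log(n/\tau^{10})=(1-o(1))\log n$, which gives the last assertion.

Now let $n^{1/12}<r\le n/2+1$, and put $\Delta=2\sqrt{k\log n}<k$. Keep
each $h$-set independently with probability $(k-\Delta)/N$, and add every
$(h-1)$-set that lies in at most $k$ kept sets. The resulting family is
$r$-fork-free. By Chernoff's inequality, a given $(h-1)$-set is omitted
with probability at most $\exp(-\Delta^2/(2k))=n^{-2}$. Hence the expected
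size is at least $M_n(1-n^{-2}+(k-\Delta)/h)$. This suffices, because
$\Delta=O(k/\log n)$ in this range.
\end{proof}

\section{The third-order term}\label{sec:sharp}

Let $r$, $\delta$ and $s$ be as in Theorem~\ref{thm:sharp}, and write
$M=M_n$. Suppose that the first inequality of that theorem fails. Then
there are a constant $0<\kappa<4$ and, for infinitely many $n$, a family
$\cF$ admissible for $\La(n,V_r,\Lambda_s)$ such that $[n]\notin\cF$ and
\begin{equation}\label{eq:large}
 |\cF|\ge M\left(1+\frac kh-\frac{2\eps}n\right),\qquad
 \eps=\frac\kappa{\log s}.
\end{equation}
Here we could delete $[n]$ because $M(2k/n-k/h)\ge1$ for large $n$. All
limits below are taken along these values of $n$, and implicit constants
may depend on $r$, $\delta$ and $\kappa$. Note that
$\kappa/\log n\le\eps=o(1)$ and $|\cF|=(1+O(1/n))M$.

A \emph{middle set} is a set of size $\lfloor n/2\rfloor$ or
$\lceil n/2\rceil$. Two sets of the same size are \emph{adjacent} if their
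symmetric difference has two elements. Let $\cD$ be the family of sets
that contain no member of $\cF$. It is closed under taking subsets and is
disjoint from $\cF$. For $S\notin\cD$, at most $k$ members of $\cF$
properly contain $S$. In particular, the set
\[
 E(S)=\{i\notin S:S+i\in\cF\}
\]
has at most $k$ elements. Define
\[
 \cS=\{A\in\cF:A\text{ is a middle set and }|E(A)|=k\},\qquad
 \cT=\{A+i:A\in\cS,\ i\in E(A)\},
\]
and, for $B\in\cT$, put
\[
 K(B)=\{j\in B:B-j\notin\cD\}.
\]
Finally, a \emph{gap} is a pair $(D,D+a)$ with $D\in\cD$,
$D+a\notin\cD\cup\cF$ and $\bigl||D|-n/2\bigr|\le2$.

\begin{lemma}\label{lem:stability}
The following statements hold.
\begin{enumerate}
 \item[(i)] There are at most $(1+o(1))\eps M$ gaps.
 \item[(ii)] $|\cT|\le|\cF\setminus\cS|=O(\eps M)$.
 \item[(iii)] $\sum_{B\in\cT}\max\{|K(B)|-s,0\}=O(\eps M)$.
 \item[(iv)] There are $O(nM)$ adjacent pairs of middle sets with exactly
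 one set in $\cD$. The same holds with $\cF$ in place of $\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
We return to the proof of Lemma~\ref{lem:upper}. Each conditional mean of
$w$ falls short of $M(1+k/h)$ by a nonnegative amount, and
by~\eqref{eq:large} the average shortfall is at most $2\eps M/n$. If
$\mathcal C$ misses $\cF$, the shortfall is at least $M$. If the smallest
member $F$ is not a middle set, it is $\Omega(M/n)$, because
$\binom nj\le(1-\Omega(1/n))M$. If $F$ is a middle set outside $\cS$, it
is again $\Omega(M/n)$, because the sum in~\eqref{eq:chain} is at most
$(k-1)/(j+1)+O(n^{-2})$. Thus
\begin{equation}\label{eq:miss}
 \mathbb P(\mathcal C\cap\cF=\emptyset)\le\frac{2\eps}n,\qquad
 \mathbb P(\mathcal C\cap\cS=\emptyset)=O(\eps).
\end{equation}
Also, let $S\notin\cD$ have size $n/2+O(1)$. Since $[n]\notin\cF$, a
random chain through $S$ meets $\cF$ strictly above $S$ with probability
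at most $k/(n-|S|)=o(1)$.

(i) The chain passes through both sets of a given gap with probability at
least $(2-o(1))/(nM)$, and it then misses $\cF$ with probability $1-o(1)$.
No chain passes through two gaps. Now apply~\eqref{eq:miss}.

(ii) By~\eqref{eq:miss}, $|\cS|\ge(1-O(\eps))M$. A member of $\cT$ has no
proper superset in $\cF$, since otherwise a member of $\cS$ would have
$k+1$ of them. Hence $\cT\subseteq\cF\setminus\cS$.

(iii) The sum is at most the number of pairs $(B,j)$ with $B\in\cT$,
$j\in B$ and $S=B-j\notin\cD\cup\cF$. Such a set $S$ contains no member of
$\cS$, for $B$ would be an additional superset of that member. So a chain
through $S$ misses $\cS$ with probability $1-o(1)$. Every chain has at
most two middle sets, so~\eqref{eq:miss} leaves $O(\eps M)$ choices for
$S$. Each of them arises from at most $k$ pairs.

(iv) Let $A$ and $A'$ be adjacent middle sets. If $A\notin\cD$ and
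$A'\in\cD$, then either $A\cup A'=A+i$ with $i\in E(A)$, or
$(A',A\cup A')$ is a gap. Each alternative accounts for $O(nM)$ pairs. It
remains to count the pairs with $A\in\cF$ and $A'\notin\cD\cup\cF$. Put
$Z=A\cap A'$. Either $(Z,A')$ is a gap, or $Z\notin\cD$ and $A=Z+i$ with
$i\in E(Z)$. Again there are $O(nM)$ pairs.
\end{proof}

For $A\in\cS$, define
\[
 K^*(A)=A\cap\bigcup_{i\in E(A)}K(A+i),\qquad \mu(A)=|K^*(A)|+1.
\]
The number $\mu(A)$ plays the role of the block size in our construction.
Since $i\in K(A+i)$,
\begin{equation}\label{eq:mu}
 \max_{i\in E(A)}|K(A+i)|\le\mu(A)\le k\max_{i\in E(A)}|K(A+i)|.
\end{equation}
A set $B\in\cT$ contains at most $|K(B)|$ members of $\cS$. Consequently,
\begin{equation}\label{eq:reciprocal}
 \sum_{A\in\cS,\ A\subset B}\frac1{\mu(A)}\le1\quad(B\in\cT),\qquad
 \sum_{A\in\cS}\frac1{\mu(A)}\le|\cT|=O(\eps M).
\end{equation}
The next lemma is the main step. It forces the values of $\log\mu$ to be
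spread over a long interval.

\begin{lemma}\label{lem:spread}
Suppose that $u\to\infty$ and $u\le v=o(n)$. Put
\[
 \cS'=\{A\in\cS:u\le\mu(A)\le v\},\qquad
 \sigma=\frac{|\cS'|}{|\cF|},\qquad
 R=\frac1M\sum_{A\in\cS'}\frac1{\mu(A)}.
\]
Then
\[
 2-2\sqrt{1-\sigma}\le(1+o(1))\sqrt{(\eps+3kR)\log(v/u)}+o(1).
\]
\end{lemma}

\begin{proof}
A \emph{move} is a triple $(A,c,a)$ with $A\in\cS'$,
$c\in A\setminus K^*(A)$ and $a\notin A$. Its \emph{result} is $A'=A-c+a$.
The move is \emph{good} if $A'\notin\cD$ and $E(A')=E(A)$, and \emph{bad}
otherwise. Let $\omega$ be the sum of $1/\mu(A)$ over all bad moves.

\smallskip
\noindent\textbf{Step 1.} We bound $\omega$ from above.

The moves with $a\in E(A)$ contribute at most $knRM$. Consider a bad move
with $a\notin E(A)$. If $A'\in\cD$, then $(A',A+a)$ is a gap. Each gap
arises in this way from at most $n$ moves, which contribute at most $n/u$
in total.

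If $A'\notin\cD$, then $|E(A')|\le k$, so there is an
$i\in E(A)\setminus E(A')$. As $c\notin K^*(A)$, the set $D=A+i-c$ lies in
$\cD$, and $(D,D+a)=(D,A'+i)$ is a gap. This gap determines $a$ and leaves
at most $n/2+2$ choices for $c$. For each choice, $A$ is contained in
$D+c\in\cT$, so these moves contribute at most $1$
by~\eqref{eq:reciprocal}. Lemma~\ref{lem:stability}(i) now gives
\begin{equation}\label{eq:omega}
 \omega\le(1+o(1))\frac{nM}2(\eps+2kR)=O(\eps nM).
\end{equation}

\smallskip
\noindent\textbf{Step 2.} We deduce a second moment estimate.

Below, $Z$ ranges over the sets with one element fewer than a middle set.
Put
\begin{align*}
 J(Z)&=\{j\notin Z:Z+j\in\cS',\ j\in K^*(Z+j)\},\\
 d_y(Z)&=|\{j\in J(Z):\mu(Z+j)\le y\}|\qquad(y>0).
\end{align*}
Say that $j,j'\in J(Z)$ \emph{conflict} if $E(Z+j)\ne E(Z+j')$. For each
$j\in J(Z)$, there is an $i\in E(Z+j)$ with $Z+i\notin\cD$. Every $j'$ not
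in conflict with $j$ belongs to $E(Z+i)$. Hence there are at most $k$ such
elements $j'$, including $j$ itself.

Let $\{j,j'\}$ be a conflicting pair. There are at least
$|Z|-2v=(1-o(1))n/2$ elements $c\in Z$ outside
$K^*(Z+j)\cup K^*(Z+j')$. For each of them, the moves $(Z+j,c,j')$ and
$(Z+j',c,j)$ have the same result, so one of them is bad. Give such a bad
move the charge $\max\{\mu(Z+j),\mu(Z+j')\}^{-2}$. A move $(A,c,a)$ is
charged at most once for each $Z=A-j$ with $j\in K^*(A)$, and each charge
is at most $\mu(A)^{-2}$. The total charge is therefore at most $\omega$.

On the other hand,
\[
 \int_0^\infty d_y(Z)^2\,\frac{dy}{y^3}
 =\frac12\sum_{(j,j')\in J(Z)^2}\max\{\mu(Z+j),\mu(Z+j')\}^{-2}.
\]
After summing over $Z$, the pairs that do not conflict contribute at most
$kRM/2$. Thus~\eqref{eq:omega} yields
\begin{equation}\label{eq:energy}
 \Xi:=\frac1M\sum_Z\int_0^\infty d_y(Z)^2\,\frac{dy}{y^3}
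 \le(1+o(1))(\eps+3kR)=O(\eps).
\end{equation}

\smallskip
\noindent\textbf{Step 3.} We locate the sets $Z$ that carry most of $d_y$.

Given $Z$ and $y$, divide the elements $c\notin Z$ into three classes.
The first consists of those with $Z+c\notin\cF$. The second consists of
those with $Z+c\in\cS'$, $\mu(Z+c)\le y$ and $c\notin K^*(Z+c)$. Let
$p_y(Z)$ be the proportion of elements in the remaining, third class. We
claim that
\begin{equation}\label{eq:support}
 \frac1M\sum_Z\int_0^\infty d_y(Z)\bigl(1-p_y(Z)\bigr)\frac{dy}{y^2}=o(1).
\end{equation}
Expand the left side as a sum over triples $(Z,j,c)$ with $j\in J(Z)$.
A triple with $c$ in the first class contributes $O(1/(unM))$, and there
are $O(nM)$ such triples by Lemma~\ref{lem:stability}(iv). A triple with
$c$ in the second class contributes only for $y\ge\mu(Z+c)$, and hence
contributes $O(1/(\mu(Z+c)nM))$. In this case $j\ne c$ and the move
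$(Z+c,c,j)$ is bad. Indeed, $Z+i\in\cD$ for all $i\in E(Z+c)$, whereas
$Z+i\notin\cD$ for some $i\in E(Z+j)$. The left side
of~\eqref{eq:support} is thus $O(1/u+\omega/(nM))=o(1)$, as claimed.

Put $\Phi(y)=|\{A\in\cS':\mu(A)\le y\}|/|\cF|$. A set $A$ counted by
$\Phi(y)$ equals $Z+c$, with $c$ in the third class, for at most $v=o(n)$
elements $c$. Any other middle set in $\cF$ does so for at most
$\lceil n/2\rceil$ elements. Hence, uniformly in $y$,
\begin{equation}\label{eq:room}
 \frac1M\sum_Zp_y(Z)\le1-\Phi(y)+o(1).
\end{equation}

\smallskip
\noindent\textbf{Step 4.} We combine these estimates.

Fix $0<\eta<1$. The function $\psi(y)=(1-\Phi(y)+\eta)^{-1/2}$ is
nondecreasing and at most $\eta^{-1/2}$. Consider
\[
 H=\frac1M\sum_Z\int_u^{v/\eta}\psi(y)d_y(Z)\,\frac{dy}{y^2}
  =\frac1M\sum_{A\in\cS'}(\mu(A)-1)
           \int_{\mu(A)}^{v/\eta}\psi(y)\,\frac{dy}{y^2}.
\]
If $\cS'$ is listed in nondecreasing order of $\mu$, its $q$-th member $A$
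satisfies $\Phi(\mu(A))\ge q/|\cF|$. Therefore
\[
 H\ge\frac{(1-1/u)(1-\eta)}M\sum_{A\in\cS'}\psi(\mu(A))
  \ge(1-\eta-o(1))\int_0^\sigma\frac{dz}{\sqrt{1-z+\eta}}.
\]
For large $n$, \eqref{eq:room} gives
$\psi(y)^2M^{-1}\sum_Zp_y(Z)^2\le1$. By~\eqref{eq:support} and the
Cauchy--Schwarz inequality,
\[
 H=\frac1M\sum_Z\int_u^{v/\eta}
      \frac{d_y(Z)}{y^{3/2}}\cdot\frac{\psi(y)p_y(Z)}{y^{1/2}}\,dy+o(1)
  \le\sqrt{\Xi\log\frac v{\eta u}}+o(1).
\]
Since $\Xi=o(1)$, the right side is $\sqrt{\Xi\log(v/u)}+o(1)$. Compare
the two bounds on $H$, use~\eqref{eq:energy}, and let $\eta\to0$.
\end{proof}

Lemma~\ref{lem:spread} requires $v=o(n)$, so sets $K(B)$ of linear size
need a separate argument.

\begin{lemma}\label{lem:linear}
For every fixed $\eta>0$, the family
\[
 \cT_\eta=\{B\in\cT:\eta n\le|K(B)|\le|B|-\eta n\}
\]
has $o(M/n)$ members.
\end{lemma}

\begin{proof}
Suppose that $|\cT_\eta|=\Omega(M/n)$ along a subsequence. A \emph{frame}
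consists of a set $B\in\cT_\eta$, distinct elements
$c_1,\ldots,c_k\in B\setminus K(B)$, and distinct elements
$a_1,\ldots,a_k\notin B$. For $P,P'\subseteq[k]$, write
\[
 B_{P,P'}=\bigl(B\setminus\{c_p:p\in P\}\bigr)\cup\{a_q:q\in P'\}.
\]
Call the frame \emph{exceptional} if some $S=B_{P,P'}$ with $|P|=|P'|+1$
has one of the following properties:
\begin{enumerate}
 \item[(a)] $(S,S+a_q)$ is a gap for some $q\notin P'$;
 \item[(b)] $S\notin\cD$, and $c_p\in E(S)$ for two indices $p\in P$.
\end{enumerate}
A frame is determined by $P$, $P'$, $S$ and its $2k$ elements. So the
number of exceptional frames is
$O(\eps Mn^{2k-1}+Mn^{2k-2})=o(Mn^{2k-1})$.

In any other frame, $B_{P,P'}\in\cD$ when $|P|=|P'|+1$, and
$B_{P,P'}\in\cD\cup\cF$ when $|P|=|P'|$. To see this, use induction on
$|P|+|P'|$. The cases $|P|+|P'|\le1$ hold by the definition of a frame.
If $|P|=|P'|\ge1$, remove one $a_q$ and use the failure of~(a). If
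$|P|=|P'|+1\ge2$, add back each of two elements $c_p$ in turn and use the
failure of~(b). In particular,
\begin{equation}\label{eq:frame}
 B_{[k],[k]}\in\cD\cup\cF.
\end{equation}

For each set $Z$ with one element fewer than a middle set, and each
sequence of distinct $c_1,\ldots,c_k\in Z$, define a graph on
$[n]\setminus Z$. Its edges are the pairs $ij$ such that
$B=Z+i+j\in\cT_\eta$, $i,j\in K(B)$ and $c_1,\ldots,c_k\notin K(B)$. For
such an edge, $Z+j\notin\cD$ and $i\in E(Z+j)$, so all degrees are at most
$k$. There are $O(Mn^k)$ graphs, and together they have
$\Omega(|\cT_\eta|n^{k+2})=\Omega(Mn^{k+1})$ edges. Hence $\Omega(Mn^k)$
of them have $\Omega(n)$ edges each. It follows that there are
$\Omega(Mn^{2k+1})$ \emph{configurations}, each consisting of
$Z,c_1,\ldots,c_k$ and pairwise disjoint oriented edges
$i_0j_0,\ldots,i_kj_k$ of the corresponding graph.

For each $0\le p\le k$, a configuration gives a frame with set
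$Z+i_p+j_p$, removed elements $c_1,\ldots,c_k$, and added elements $j_q$
with $q\ne p$. By the degree bound, each frame comes from $O(n^2)$
configurations. Thus $\Omega(Mn^{2k+1})$ configurations give no
exceptional frame. For such a configuration, put
\[
 S=\bigl(Z\setminus\{c_1,\ldots,c_k\}\bigr)\cup\{j_0,\ldots,j_k\}.
\]
By~\eqref{eq:frame}, all $k+1$ sets $S+i_p$ lie in $\cD\cup\cF$, which
forces $S\in\cD$. However, $Z+j_0\notin\cD$. Pass from $Z+j_0$ to $S$ by
replacing $c_p$ with $j_p$ for $p=1,\ldots,k$. Some step enters $\cD$, and
Lemma~\ref{lem:stability}(iv) leaves $O(nM)$ possibilities for that step.
The step determines $c_p$ and $j_p$, after which the configuration can be
completed in $O(n^{2k-1})$ ways. This allows only $O(Mn^{2k})$
configurations, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The second inequality follows from Proposition~\ref{prop:lower}, since
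$\tau=(1+o(1))\log s$ for fixed $r$. For the first, we derive a
contradiction from~\eqref{eq:large}.

By Lemma~\ref{lem:linear}, there is a sequence $\eta_n\to0$ with
$|\cT_{\eta_n}|=o(M/n)$. Put $v_0=\min\{2s,\eta_nn\}$. If
$B\in\cT\setminus\cT_{\eta_n}$ and $|K(B)|\ge v_0$, then for large $n$,
\[
 |K(B)|\ge\min\{2s,|B|-\eta_nn\}\ge(1+\delta)s,
\]
because $s\le(1/2-\delta)n$. Together with
Lemma~\ref{lem:stability}(iii), this shows that
\[
 \sum_{B\in\cT,\ |K(B)|\ge v_0}|K(B)|
 \le n|\cT_{\eta_n}|+O(\eps M)=o(M).
\]
By~\eqref{eq:mu}, all but $o(M)$ members $A$ of $\cS$ therefore satisfy
$\mu(A)\le v_1$, where $v_1=\max\{kv_0,\eps^{-2}\}$. Note that $v_1=o(n)$
and $\log v_1\le(1+o(1))\log s$.

We next discard the small values of $\mu$. By~\eqref{eq:reciprocal}, only
$O(\sqrt\eps M)$ members of $\cS$ have $\mu(A)\le\eps^{-1/2}$. Apply
Lemma~\ref{lem:spread} with $u=\eps^{-1/2}$ and $v=\eps^{-2}$. Since
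$R=O(\eps)$ and $\eps\log(1/\eps)\to0$, only $o(M)$ members have $\mu(A)$
in this range.

Finally, apply Lemma~\ref{lem:spread} with $u=\eps^{-2}$ and $v=v_1$. By
the preceding two paragraphs and Lemma~\ref{lem:stability}(ii), we have
$\sigma\to1$. Also $R=O(\eps^2)$. Hence
\[
 2\le(1+o(1))\sqrt{\eps\log s}+o(1)=\sqrt\kappa+o(1),
\]
which is impossible because $\kappa<4$. The formula for $r=2$ follows from
$\gamma_2=8$.
\end{proof}

\end{document}
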